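# Evaluation of $A$-hypergeometric polynomials in time polylogarithmic in the sample size and its applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the normalizing constant of a conditional toric model with a $d\times n$ configuration $A$ can be computed deterministically to $b$ bits in time polynomial in $2^d\operatorname{vol}(A)$, $b$ and the binary length of the input. Thus the sample size enters only through its logarithm. For two-way contingency tables the dependence on the shape is polynomial in the holonomic rank, which is optimal under the exponential time hypothesis. We apply the result to expectations, tail probabilities and exact sampling.

## 1. Introduction

Our object is the $A$-hypergeometric polynomial
$$
Z(\beta;p)=\sum_{u\in\mathbb Z_{\ge0}^n,\ Au=\beta}\frac{p^u}{u!},
$$
where $A=(a_1,\dots,a_n)$ is an integer $d\times n$ matrix, and there is a linear form $\deg:\mathbb Z^d\to\mathbb Z$ with $\deg a_j=1$ for all $j$. It is the normalizing constant of a toric model conditioned on its sufficient statistic $\beta$. The sample size is $N=\deg\beta$.

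When $Au$ lists the marginal sums of an $r_1\times r_2$ table, $Z$ is a hypergeometric polynomial of type $(r_1,r_1+r_2)$, with holonomic rank $r=\binom{r_1+r_2-2}{r_1-1}$. Goto and Matsumoto [GM] evaluate it by multiplying explicit $r\times r$ contiguity matrices. The number of factors is of order $N$, which is exponential in the number of digits of the marginal sums.

In this paper, we remove this dependence on $N$ for every configuration. Let $L$ be the binary length of $(A,\beta,p)$, where $p\in\mathbb Q_{\ge0}^n$. We compute $\log Z(\beta;p)$ with error at most $2^{-b}$ in
$$
\bigl(\rho(A)\,L\,b\bigr)^{O(1)}
$$
bit operations (Theorem 6.3). The exponent is an absolute constant, and $\rho(A)\le4^d\operatorname{vol}(A)$ is a number of lattice points defined in §2. We do not assume that $A$ is normal, that $p$ is generic, or that the expected cell counts are large. Some approximation is necessary, since the exact rational value generally has at least of order $N$ digits.

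The proof separates the cells with large means and expands in those means. The coefficients of this expansion are, up to known factors, integer polynomials in the large means. Modulo a small prime, such a polynomial depends only on the residues of the means. Hence the coefficients can be recovered from instances with *small* sample size, to which contiguity relations apply.

Finally, we give statistical applications. We compute expectations and tail probabilities of linear statistics, and we draw exact samples (Corollary 6.4 and Theorem 7.1). For two-way tables the time is $(rLb)^{O(1)}$ (Corollary 7.2), and the factor $r^{O(1)}$ cannot be lowered to $r^{o(1)}$ under the exponential time hypothesis (Theorem A.1). These are complexity results: the exponents are large, and we make no claim about practical speed.

There are several earlier approaches to $Z$. Ohara and Takayama [OT] derive recurrences for general $A$ from Macaulay matrices, and prove them invertible under normality, genericity and a condition on the basis. Tachibana, Goto, Koyama and Takayama [TGKT] observe that the recurrences of [GM] lose accuracy in floating point arithmetic, and study exact evaluation, including modular methods. Mano [M] and Mano and Takayama [MT] use recurrences for exact sampling. All these methods take a number of steps of order $N$. For two-way tables, the algorithm of Jerrum, Sinclair and Vigoda [JSV] avoids the factor $r$, but it is randomized and polynomial in $N$ and $2^b$.

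Asymptotics of $Z$ along rays are studied in [TKT], and error bounds for expansions of a single recurrent sequence in [DMM]. Computing our expansion term by term to order $K$ would involve about $K^d$ monomials, so the exponent would grow with $d$. For the unweighted number of solutions of $Au=\beta$, algorithms polynomial in $\log N$ are known [B, DDHSW]. They use the rationality of the generating function, which fails for the weights $1/u!$.

## 2. Preliminaries

We write $|u|=\sum u_j$ and $\mathbf 1=(1,\dots,1)$. The law of independent Poisson variables with means $\mu_j$ is $\operatorname{Po}(\mu)$. The symbol $\operatorname{poly}$ denotes a polynomial bound with absolute, effective constants.

Put $S=\mathbb R_{\ge0}A\cap\mathbb Z^d$, and let $S_l$ and $S_{\le l}$ be its subsets of degree $l$ and of degree at most $l$. If $\beta\notin S$, which linear programming detects, then $Z(\beta;p)=0$. Replacing $\mathbb Z^d$ by $\mathbb Z^d\cap\mathbb RA$, we assume that $A$ has rank $d$.

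**Fact 2.1** (Ehrhart, Stanley; see [S]). *We have $\sum_l\#S_l\,t^l=h_A(t)/(1-t)^d$, where $h_A=\sum h_it^i$ has nonnegative integer coefficients and degree $\delta<d$. The value $h_A(1)$ is the normalized volume $\operatorname{vol}(A)$. Deleting columns does not increase any $h_i$. For linearly independent columns, $h_i$ counts the lattice points of degree $i$ in their half-open parallelepiped.*

We define
$$\rho=\rho(A)=\#S_{\le\delta+1}.$$
It does not increase when columns are deleted. Since $\#S_{\le l}=\sum_{i\le l}h_i\binom{l-i+d}{d}$, we have
$$
\#S_{\le l}\le\tbinom{l+d}{d}\operatorname{vol}(A),\qquad \operatorname{vol}(A)\le\rho\le4^d\operatorname{vol}(A).\tag{2.1}
$$

**Lemma 2.2.** *In time $\operatorname{poly}(\rho,L)$ we can compute $\delta$ and $S_{\le\delta+1}$, and write a given $\beta\in S$ as $\beta^0+Av$ with $\beta^0\in S_{\le\delta}$ and $v\in\mathbb Z_{\ge0}^n$.*

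*Proof.* Construct a placing triangulation by adding one column at a time. Every stage has at most $\operatorname{vol}(A)$ maximal simplices. List the lattice points of their parallelepipeds by Smith normal forms. There are $\operatorname{vol}(A)$ of them with multiplicity, and their degrees are at most $\delta$ by Fact 2.1. A simplicial cone containing $\beta$ gives the decomposition.

The set $S_l$ consists of the sets $S_{l-1}+a_j$ and the listed points of degree $l$. Thus we obtain $S_l$ and $h_l$ successively, and $\delta$ is the first $l$ with $h_0+\dots+h_l=\operatorname{vol}(A)$. ∎

Let $R=\mathbb Q[S]$ be the graded semigroup ring, and put $f=\sum_jp_jx^{a_j}$ and $f_i=x_i\,\partial f/\partial x_i$. We call $p\in\mathbb Q^n$ *nondegenerate* if, for every nonempty face $F$ of $\operatorname{conv}(A)$ (including itself), the equation $\sum_{a_j\in F}p_jx^{a_j}a_j=0$ has no solution in $(\mathbb C^*)^d$.

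**Fact 2.3** ([H], [K]; see [Ba, §4]). *The vector $p$ is nondegenerate if and only if $R/(f_1,\dots,f_d)$ has finite dimension. In that case $f_1,\dots,f_d$ is a regular sequence, and the quotient has Hilbert series $h_A$.*

Consequently, for any fixed $l\ge\delta$, nondegeneracy is equivalent to
$$
R_{l+1}=f_1R_l+\dots+f_dR_l.\tag{2.2}
$$
Indeed, (2.2) makes every nonconstant monomial nilpotent in the quotient. Condition (2.2) says that a matrix with at most $\rho$ rows, and with entries linear in $p$, has full row rank.

A *circuit* is a primitive integer vector in $\ker A$ with minimal nonempty support. Let $\kappa\ge2$ be a given integer bounding the $\ell_1$-norms of the circuits. By Cramer's rule, we may take $\kappa=(d+1)\operatorname{vol}(A)$.

**Fact 2.4** ([R]). *Every real $v\in\ker A$ is a sum $\sum t_ic_i$ of at most $n$ terms, where $t_i>0$, each $c_i$ is a circuit, and every nonzero entry of $c_i$ has the sign of the corresponding entry of $v$.*

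We also use the standard bound for a Poisson variable $X$ with mean $\lambda$:
$$
\Pr(|X-\lambda|\ge s)\le2\exp\Bigl(-\frac{s^2}{2(\lambda+s)}\Bigr).\tag{2.3}
$$

## 3. Contiguity relations

In this section, we evaluate $Z$ exactly when $N$ is small. The method is a version of the difference holonomic gradient method [OT, GM], and is close to the controlled reduction of [CHK]. As in Borisov and Horja [BoH], we use all lattice points of the cone.

The function $\varphi(\alpha)=Z(\alpha;p)$ is the coefficient of $x^\alpha$ in $e^f$. Hence
$$
\varphi(\alpha)\,\alpha=\sum_jp_j\,\varphi(\alpha-a_j)\,a_j.\tag{3.1}
$$
For $\gamma\in\mathbb Z^d$, a *solution at $\gamma$* is a function $\gamma-S\to\mathbb Q$ satisfying (3.1) on $\gamma-S$. A *local solution at $\gamma$* is a function on $\gamma-S_{\le\delta+1}$ satisfying (3.1) on $\gamma-S_{\le\delta}$.

**Lemma 3.1.** *Let $p$ be nondegenerate. Every local solution at $\gamma$ extends to a solution. A solution vanishing on $\gamma-S_{\le\delta}$ is zero.*

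*Proof.* The operators $\nabla_i=x_i\partial/\partial x_i-\gamma_i+f_i$ on $R$ commute. Through $x^s\mapsto\varphi(\gamma-s)$, solutions are the linear forms on $R/\sum\nabla_iR$, and local solutions are those on $R_{\le\delta+1}/\sum\nabla_iR_{\le\delta}$. By (2.2) and induction on the degree, $R=R_{\le\delta}+\sum\nabla_iR$. This proves the second claim.

For the first, it suffices to show that $R_{\le\delta+1}\cap\sum\nabla_iR=\sum\nabla_iR_{\le\delta}$. Suppose that $\sum\nabla_ig_i\in R_{\le\delta+1}$ and $l=\max\deg g_i>\delta$. The parts $\bar g_i$ of degree $l$ satisfy $\sum f_i\bar g_i=0$. Since the sequence is regular, $\bar g_i=\sum_kf_kg_{ik}$ with $g_{ik}=-g_{ki}\in R_{l-1}$. Replacing $g_i$ by $g_i-\sum_k\nabla_kg_{ik}$ preserves the sum and lowers $l$. ∎

**Proposition 3.2.** *Let $p$ be nondegenerate, $\gamma\in S$ and $\gamma'=\gamma+a_k$. Then $Z(\,\cdot\,;p)$ is the only local solution at $\gamma'$ that agrees with $Z(\,\cdot\,;p)$ on $\gamma-S_{\le\delta}$.*

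*Proof.* Extend the difference of two such local solutions to a solution $\varphi$ at $\gamma'$. By Lemma 3.1, it vanishes on $\gamma-S$, which contains $-S$.

Let $\ell$ run over the primitive integer forms that define the facets of the cone and are nonnegative on it. If $\alpha\in\gamma'-S$ is not in $-S$, then $\ell(\alpha)>0$ for some $\ell$. Applying this $\ell$ to (3.1) expresses $\varphi(\alpha)$ by the values $\varphi(\alpha-a_j)$ with $\ell(a_j)>0$. Induction on $\sum_\ell\max(\ell(\alpha),0)$ gives $\varphi=0$. ∎

**Lemma 3.3.** *A nondegenerate $p^\circ\in\{1,\dots,\rho+1\}^n$ can be found in time $\operatorname{poly}(\rho,L)$.*

*Proof.* Take $p_1=1$. Suppose that $(p_1,\dots,p_{k-1})$ is nondegenerate for the first $k-1$ columns, and add $a_k$. A face not containing $a_k$ is a face of the previous polytope. If the equation of a face $F\ni a_k$ has a solution, then $-p_k$ is a critical value of $\sum_{j<k,\,a_j\in F}p_jx^{a_j-a_k}$ on the torus. There are only finitely many critical values, so some $p_k$ is admissible.

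Thus (2.2) for these $k$ columns, with $l=\delta$, has a maximal minor that is a nonzero polynomial in $p_k$ of degree at most $\rho$. Testing $\rho+1$ values finds an admissible one. ∎

**Proposition 3.4.** *For every $p\in\mathbb Q^n$ and $\beta\in S$, the exact value of $Z(\beta;p)$ can be computed in time $\operatorname{poly}(\rho,L,N)$.*

*Proof.* First let $p$ be nondegenerate, and write $\beta=\beta^0+Av$ by Lemma 2.2. The values on $\beta^0-S_{\le\delta}$ are read from the polynomials $f^l/l!$ with $l\le\delta$, each of which has at most $\rho$ terms. We reach $\beta$ by at most $N$ applications of Proposition 3.2. Each solves a linear system in $\rho$ unknowns. Its solution consists of values $Z(\alpha;p)$ with $\deg\alpha\le N$, which have $\operatorname{poly}(L,N)$ bits.

For arbitrary $p$, the vector $p+s(p^\circ-p)$ is degenerate for at most $\rho$ values of $s$, again by (2.2). On this line $Z$ has degree at most $N$, so we interpolate and put $s=0$. ∎

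## 4. Asymptotic expansions

In this section, we give a lattice Edgeworth expansion (cf. [BR]) in the large means only. The estimates are uniform in the order and in the ratios of the means.

Throughout §§4–5, we fix a nonempty $H\subset\{1,\dots,n\}$, an integer $M\ge1$, a rational $\lambda\in[0,M]^n$, and a vector $\beta'\in\mathbb Z^d$ such that
$$
\beta'=A(\lambda+\xi)\quad\text{for some }\xi\in[-2,2]^n.\tag{4.1}
$$
We put
$$\nu=3nM,\qquad\eta=\frac1{200\,n^4\kappa^2}.$$
Let $m\in\mathbb Z_{>0}^H$, extended by zero outside $H$. With independent $U\sim\operatorname{Po}(m)$ and $W\sim\operatorname{Po}(\lambda)$, define
$$
g(m)=\Pr\bigl(|W|\le\nu,\ A(U+W)=Am+\beta'\bigr).
$$

Choose a basis of the lattice $\Lambda=\sum_{j\in H}\mathbb Za_j\cong\mathbb Z^{d'}$, and let $\bar a_j$ be the coordinate vector of $a_j$. Put
$$
\Sigma=\sum_{j\in H}m_j\bar a_j\bar a_j^{\mathsf T},\qquad D(m)=\det\Sigma,\qquad\tilde g(m)=(2\pi)^{d'/2}D(m)^{1/2}g(m).
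$$
Note that $D(m)$ is a positive integer. For $\zeta\in\mathbb C^{d'}$, put $\|\zeta\|^2=\sum_{j\in H}m_j|\zeta\cdot\bar a_j|^2$ and
$$
\Psi(\varepsilon,\zeta)=\sum_{j\in H}m_j\sum_{l\ge3}\frac{\varepsilon^{l-2}(\mathrm i\,\zeta\cdot\bar a_j)^l}{l!}.
$$

Inside an expectation, $\zeta$ is a centered real Gaussian vector with covariance $\Sigma^{-1}$, independent of $W$. Then $\|\zeta\|^2$ has the chi-square law with $d'$ degrees of freedom. We write $\mathbb E'[X]$ for the expectation of $X$ times the indicator of the event
$$|W|\le\nu,\qquad\beta'-AW\in\Lambda.$$
On this event, let $y\in\mathbb Z^{d'}$ be the coordinate vector of $\beta'-AW$, and put $Q=y^{\mathsf T}\Sigma^{-1}y$. We define
$$
c_k(m)=\mathbb E'\Bigl[\text{the coefficient of }\varepsilon^{2k}\text{ in }\exp\bigl(\Psi(\varepsilon,\zeta)-\mathrm i\varepsilon\,\zeta\cdot y\bigr)\Bigr].
$$
Rescaling $\zeta$ shows that $c_k(tm)=t^{-k}c_k(m)$.

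**Lemma 4.1.** *If $m_j\ge M$ for all $j\in H$, then $\mathbb E'\exp\bigl(2\eta(\|\zeta\|^2+Q)\bigr)\le6$.*

*Proof.* Extend a maximal independent set of the columns in $H$ to a basis of columns of $A$. Every column has coordinates of $\ell_1$-norm at most $\kappa$ in this basis. By (4.1), it follows that $y=\sum_{j\in H}v_j\bar a_j$ with $\|v\|_1\le\kappa n(X+2)$, where $X=\|W-\lambda\|_\infty$. The Cauchy–Schwarz inequality gives
$$Q\le\sum_{j\in H}\frac{v_j^2}{m_j}\le\frac{2\kappa^2n^2(X^2+4)}M.$$
Hence $2\eta Q\le aX^2+0.08$, where $a=1/(16n\nu)$.

On our event we have $X\le\nu$. Therefore (2.3) gives
$$
\mathbb E'e^{aX^2}\le1+\int_0^\nu2as\,e^{as^2}\cdot2n\,e^{-s^2/(4\nu)}\,ds\le1+\frac{2n}{4n-1}\le2.
$$
Finally, $\mathbb E\,e^{2\eta\|\zeta\|^2}=(1-4\eta)^{-d'/2}\le2$. ∎

**Theorem 4.2.** *Let $K\ge1$ be an integer, and suppose that*
$$
\omega:=\min_{j\in H}m_j\ \ge\ \max\bigl\{M,\ 16(8K/\eta)^3,\ 5\kappa^2(K+2n+\log D(m))\bigr\}.\tag{4.2}
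$$
*Then there is an entire function $G$ with the following properties.*

1. *Its Taylor coefficients at $0$ of orders $0,\dots,K$ are $c_0(m),\dots,c_K(m)$.*
2. *$|G(\tau)|\le42$ for $|\tau-1|\le1+\eta$.*
3. *$|\tilde g(tm)-G(1/t)|\le3\cdot2^{-K}$ for every integer $t\ge1$.*

*Proof.* Write $e^\Psi=\sum_l\Theta_l(\zeta)\varepsilon^l$, and put $\Theta=\sum_{l\le2K}\Theta_l\varepsilon^l$. We define
$$G(\varepsilon^2)=\mathbb E'\bigl[\Theta(\varepsilon,\zeta)\,e^{-\mathrm i\varepsilon\zeta\cdot y}\bigr].$$
The right-hand side is entire, and it is even by the symmetry $(\varepsilon,\zeta)\mapsto(-\varepsilon,-\zeta)$. Property (1) follows from the definition.

We next bound $\Theta$. For complex $\zeta$ and $|\varepsilon|=\sqrt\omega/(1+\|\zeta\|)^3$, we have $|\varepsilon\zeta\cdot\bar a_j|\le1$, and so $|\Psi|\le|\varepsilon|\,\|\zeta\|^3/\sqrt\omega\le1$. Cauchy's estimate gives
$$
|\Theta_l(\zeta)|\le e\bigl((1+\|\zeta\|)^3/\sqrt\omega\bigr)^l.\tag{4.3}
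$$
For $Y\ge0$ and $l\ge1$, maximizing in $Y$ shows that $Y^{3l}\le(4l/\eta)^{3l/2}e^{\eta Y^2/6}$. By (4.2), this yields $(Y^3/\sqrt\omega)^l\le4^{-l}e^{\eta Y^2/6}$ for $l\le2K$. Thus
$$
|\Theta(\varepsilon,\zeta)|\le6\,e^{\eta(1+\|\zeta\|)^2/6}\qquad(|\varepsilon|\le2).\tag{4.4}
$$

(2) Completing the square in the Gaussian integral, we have, with $\tau=\varepsilon^2$,
$$G(\tau)=\mathbb E'\bigl[e^{-\tau Q/2}\,\Theta(\varepsilon,\zeta-\mathrm i\varepsilon\Sigma^{-1}y)\bigr].$$
On the given disc, $|\varepsilon|\le2$ and $\operatorname{Re}\tau\ge-\eta$. Moreover,
$$(1+\|\zeta-\mathrm i\varepsilon\Sigma^{-1}y\|)^2\le(1+\|\zeta\|+2\sqrt Q)^2\le6(1+\|\zeta\|^2+Q).$$
By (4.4) and Lemma 4.1, $|G(\tau)|\le36e^\eta\le42$.

(3) Fix a value of $W$ in our event. For $U\sim\operatorname{Po}(tm)$, the probability that $\sum_{j\in H}(U_j-tm_j)\bar a_j=y$ is
$$
\frac1{(2\pi)^{d'}}\int_{(\mathbb R/2\pi\mathbb Z)^{d'}}\exp\Bigl(t\sum_{j\in H}m_j\bigl(e^{\mathrm i\theta\cdot\bar a_j}-1-\mathrm i\theta\cdot\bar a_j\bigr)-\mathrm i\theta\cdot y\Bigr)d\theta.
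$$
In $\tilde g(tm)$ it is multiplied by $(2\pi t)^{d'/2}D(m)^{1/2}$.

The set $\Omega=\{\theta\in\mathbb R^{d'}:|\theta\cdot\bar a_j|\le1/\kappa\text{ for }j\in H\}$ embeds in the torus. Suppose that $|\theta\cdot\bar a_j-2\pi k_j|\le1/\kappa$ for some integers $k_j$ $(j\in H)$. Every circuit $c$ supported in $H$ then satisfies $2\pi|c\cdot k|\le1$, so $c\cdot k=0$. Hence $k_j=v\cdot\bar a_j$ for some real $v$. This $v$ is integral because the $\bar a_j$ generate $\mathbb Z^{d'}$. Thus $\theta$ lies in the image of $\Omega$.

Outside that image, some $\theta\cdot\bar a_j$ is therefore farther than $1/\kappa$ from $2\pi\mathbb Z$. Since $1-\cos\phi\ge\phi^2/5$ for $|\phi|\le\pi$, this part contributes at most
$$(2\pi t)^{d'/2}D(m)^{1/2}e^{-t\omega/(5\kappa^2)}\le2^{-K}.$$

On $\Omega$, substitute $\theta=\varepsilon\zeta$ with $\varepsilon=t^{-1/2}$. The contribution is
$$\mathbb E_\zeta\bigl[1_\Omega(\varepsilon\zeta)\,e^\Psi e^{-\mathrm i\varepsilon\zeta\cdot y}\bigr].$$
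Put $R_0=(8K/\eta)^{1/2}-1$. If $\|\zeta\|\le R_0$, then $\varepsilon\zeta\in\Omega$, and (4.3) gives $|e^\Psi-\Theta|\le e\sum_{l>2K}4^{-l}\le2^{-K}$.

For every real $\zeta$, the inequality $\cos\phi-1+\phi^2/2\le\phi^4/24$ gives $|1_\Omega(\varepsilon\zeta)e^\Psi|\le e^{\|\zeta\|^2/24}$, and (4.4) gives $|\Theta|\le7e^{\|\zeta\|^2/24}$. So the error from $\|\zeta\|>R_0$ is at most
$$8e^{-R_0^2/5}\,\mathbb E\,e^{\|\zeta\|^2/4}=8\cdot2^{d'/2}e^{-R_0^2/5}\le2^{-K}.$$
We add the three errors and average over $W$. ∎

There may be no gap between the large and the small means, so the partial sums of $\sum c_k(m)$ need not approximate $\tilde g(m)$. Euler's summation method resolves this.

**Corollary 4.3.** *Assume (4.2). Then $|c_k(m)|\le42\eta^{-k}$ for $k\le K$. Put $\chi=1+\eta$, and let $\gamma_l$ be the coefficient of $s^l$ in*
$$\sum_{k\le K}c_k(m)\Bigl(\frac{(\chi^2-1)s}{\chi-s}\Bigr)^k.$$
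*Then*
$$
\Bigl|\tilde g(m)-\sum_{l\le K}\gamma_l\chi^{-l}\Bigr|\le45\,\eta^{-1}\chi^{-K}.\tag{4.5}
$$

*Proof.* The first claim is Cauchy's estimate on $|\tau|=\eta$. The map $\tau(s)=(\chi^2-1)s/(\chi-s)$ sends the unit disc onto $|\tau-1|\le\chi$, with $\tau(0)=0$ and $\tau(1/\chi)=1$. The Taylor coefficients of $G(\tau(s))$ have modulus at most $42$, and they begin with $\gamma_0,\dots,\gamma_K$. Evaluate at $s=1/\chi$ and use Theorem 4.2 (3) with $t=1$. ∎

## 5. Congruences for the coefficients

We now compute $c_k(m)$ for a large $m$ without expanding any polynomial in $\zeta$. Let $q_0$ be the least common denominator of the $\lambda_j$.

**Lemma 5.1.** *The function*
$$P_k(m)=e^{|\lambda|}\,q_0^{\nu}\,\nu!\,(6k)!\,D(m)^{3k}\,c_k(m)$$
*is a polynomial in $(m_j)_{j\in H}$ with integer coefficients. In particular, $m\equiv m'\pmod q$ implies $P_k(m)\equiv P_k(m')\pmod q$.*

*Proof.* Write $\Psi-\mathrm i\varepsilon\zeta\cdot y=\sum_{l\ge1}\psi_l\varepsilon^l$. Then $(l+2)!\,\psi_l$ is an integer polynomial in $m$ and $\mathrm i\zeta$, of degree at most $l+2$ in $\zeta$. The coefficient of $\varepsilon^{2k}$ in the exponential is the sum of $\prod\psi_l^{n_l}/n_l!$ over $\sum ln_l=2k$. Here $\sum(l+2)n_l\le6k$, so $\prod n_l!\,((l+2)!)^{n_l}$ divides $(6k)!$.

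By Wick's formula, the expectation of a monomial in $\mathrm i\zeta$ of degree at most $6k$ is an integer polynomial of degree at most $3k$ in the entries of $\Sigma^{-1}$. The factor $D(m)^{3k}$ clears its denominator.

Finally, the values $u$ of $W$ in our event form a finite set independent of $m$. For each of them, $e^{|\lambda|}q_0^\nu\nu!\Pr(W=u)=q_0^\nu\nu!\,\lambda^u/u!$ is an integer. ∎

Let $L'$ be the binary length of $(A,\beta',\lambda)$. In the next two statements, an algorithm may request exact values $Z(\gamma;p')$ for the same $A$. We call a request *small* if $\deg\gamma$ and the binary length of $(\gamma,p')$ obey the stated polynomial bound.

**Lemma 5.2.** *For $m\in\{1,\dots,q\}^H$, the integers $P_0(m),\dots,P_K(m)$ can be computed in time $\operatorname{poly}(q,K,M,\kappa,L')$ with small requests.*

*Proof.* For any $m'\in\mathbb Z_{>0}^H$, the binomial theorem gives
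$$
g(m')=e^{-|m'|-|\lambda|}\sum_{l\le\nu}\bigl(\text{the coefficient of }s^l\text{ in }Z(Am'+\beta';\,m'+s\lambda)\bigr).\tag{5.1}
$$
By (4.1), $\deg(Am'+\beta')\le|m'|+n(M+2)$. So if $|m'|$ is polynomially bounded, interpolation in $s$ gives $\tilde g(m')$ to any polynomial number of bits with small requests.

Let $J\ge K$ be an integer. Choose an integer $T$ such that $Tm$ satisfies (4.2) with $7J$ in place of $K$. Since $\log D(Tm)=d'\log T+\log D(m)$, we can take $T\le\operatorname{poly}(J,q,M,\kappa,L')$. Put
$$t_i=\frac{128}\eta(J+i),\qquad\tau_i=\frac1{t_i}\qquad(0\le i\le J).$$
The $t_i$ are integers, and $\tau_i\le\tau_0\le\eta/128$. Theorem 4.2 and Cauchy's estimate give
$$\Bigl|\tilde g(t_iTm)-\sum_{k\le J}c_k(Tm)\tau_i^k\Bigr|\le4\cdot128^{-J}.$$

We have $|\tau_i-\tau_l|\ge|i-l|\,\tau_0/(4J)$. Hence, on $|\tau|\le\tau_0$, the moduli of the Lagrange polynomials of these nodes have sum at most
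$$\sum_{i=0}^J\frac{(8J)^J}{i!\,(J-i)!}=\frac{(16J)^J}{J!}\le64^J.$$
Interpolate the values $\tilde g(t_iTm)$ at the nodes $\tau_i$. The coefficient of $\tau^k$ in the result is within $4\cdot2^{-J}t_0^k$ of $c_k(Tm)=T^{-k}c_k(m)$. Thus we obtain each $c_k(m)$, $k\le K$, with error at most $4\cdot2^{-J}(Tt_0)^K$.

Since $Tt_0$ is polynomial in $J$ and the other parameters, a polynomially bounded $J$ makes the resulting error in $P_k(m)$ less than $1/4$. The required values are supplied by (5.1), and rounding gives $P_k(m)$ exactly. ∎

**Proposition 5.3.** *If $m$ satisfies (4.2), then $P_0(m),\dots,P_K(m)$ can be computed in time $\operatorname{poly}(K,M,\kappa,L',\log|m|)$ with small requests.*

*Proof.* By Corollary 4.3, these integers have polynomially many bits. Choose a polynomially bounded $X$ such that the product of the primes $q\le X$ exceeds twice the bound on their absolute values. For each such $q$, apply Lemma 5.2 to the representative of $m$ modulo $q$ in $\{1,\dots,q\}^H$. Lemma 5.1 and the Chinese remainder theorem determine $P_k(m)$. ∎

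## 6. Normalizing constants of toric models

We first express $Z$ by a probability that is either zero or not too small. The centering is the usual saddle point tilt, as in the maximum entropy method of [BH]. The lower bound adapts the proximity argument of [CGST]. We delete the columns with $p_j=0$, so that $p>0$.

**Lemma 6.1.** *Let $u\ge0$ be a rational solution of $Au=\beta$, of binary length $\operatorname{poly}(L)$. There is a unique $z$ in the row space of $A$ such that $\mu^*=(p_je^{z_j})_j$ satisfies $A\mu^*=\beta+A\mathbf 1$. Put $g^*=\Pr(AU=\beta)$ for $U\sim\operatorname{Po}(\mu^*)$.*

1. *$Z(\beta;p)=g^*\exp(N+n-z\cdot u)$.*
2. *The vectors $z$ and $\mu^*$ can be computed within $2^{-B}$ in time $\operatorname{poly}(\kappa,L,B)$.*
3. *If $Z(\beta;p)\ne0$, then $g^*\ge2^{-B_0}$, where $B_0=\operatorname{poly}(\kappa,L)$.*

*Proof.* The vector $z$ is the minimizer, on the row space, of the strictly convex and coercive function $\sum p_je^{z_j}-z\cdot(u+\mathbf 1)$. We have $|\mu^*|=N+n$, and $z\cdot v=z\cdot u$ whenever $Av=\beta$. This proves (1).

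(2) Suppose that $\mu_j^*<1$. Fact 2.4, applied to $u+\mathbf 1-\mu^*$, gives a circuit $c$ with $c_j>0$ such that $\mu_i^*>1$ whenever $c_i<0$. Since $c\cdot z=0$, we have $\prod(\mu_i^*)^{c_i}=\prod p_i^{c_i}$. Hence
$$\mu_j^*\ge2^{-\kappa L}(N+n)^{-\kappa}.\tag{6.1}$$
So $z$ lies in a box of radius $\operatorname{poly}(\kappa,L)$. On this box the Hessian lies between $2^{-\operatorname{poly}}$ and $2^{\operatorname{poly}}$ times the identity. The ellipsoid method [GLS] gives the claim.

(3) Take an integral solution $u'\ge0$, and write $\mu^*-u'-\mathbf 1=\sum t_ic_i$ as in Fact 2.4. Put
$$v=u'+\sum_i\max(\lfloor t_i\rfloor-1,0)\,c_i.$$
Then $v$ is integral, $Av=\beta$, and $\|v-\mu^*\|_\infty\le2n\kappa+1$. If $v_j<u_j'$, the sign condition implies $v_j\ge\mu_j^*$. Thus $v\ge0$. By Stirling's formula and (6.1), each $\Pr(U_j=v_j)$ is at least $2^{-\operatorname{poly}(\kappa,L)}$. ∎

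**Algorithm 6.2.**

*Input:* $A$, $\beta\in S$, $p\in\mathbb Q_{>0}^n$ and $b\ge1$.

*Output:* the answer "$Z=0$", or $\log Z(\beta;p)$ within $2^{-b}$.

1. Put $B=B_0+b+5$. Find $u$ by linear programming, and compute a rational $\mu>0$ with $\|\mu-\mu^*\|_1\le2^{-B}$.
2. Choose $K$ so that the right-hand side of (4.5) is at most $2^{-B}$.
3. Choose an integer $M\ge B$ that bounds the last two entries of the maximum in (4.2), for all $H$ and all $m$ with $|m|\le N+n+1$.
4. Put $H=\{j:\mu_j\ge M\}$. If $H$ is empty, then $N\le nM$; use Proposition 3.4 and stop.
5. Put $m_j=\lfloor\mu_j\rfloor$ for $j\in H$, $\lambda=\mu-m$ and $\beta'=\beta-Am$.
6. Compute $P_0(m),\dots,P_K(m)$ by Proposition 5.3, answering its requests by Proposition 3.4.
7. Use the sum in (4.5) to compute an approximation $\hat g$ of $g(m)$, with rounding error at most $2^{-B}$.
8. If $\hat g<2^{-B_0-1}$, return "$Z=0$". Otherwise return $\log\hat g+N+n-z\cdot u$, evaluated within $2^{-b-1}$.

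**Theorem 6.3.** *Given $A$, $\beta\in\mathbb Z^d$, $p\in\mathbb Q_{\ge0}^n$ and $b\ge1$, we can decide whether $Z(\beta;p)=0$, and otherwise compute $\log Z(\beta;p)$ within $2^{-b}$, deterministically in time $\operatorname{poly}(\rho(A),L,b)$. In particular, the time is $\operatorname{poly}(2^d\operatorname{vol}(A),L,b)$.*

*Proof.* We verify Algorithm 6.2. By the Cauchy–Binet formula and Hadamard's inequality, $\log D(m)\le\operatorname{poly}(L)$ for all $H$ and $m$ in Step 3. Hence $B$, $K$, $M$ and $L'$ can be taken to be $\operatorname{poly}(\kappa,L,b)$. In Step 5 we have $\lambda\in[0,M]^n$, condition (4.1) holds with $\xi=\mu^*-\mu-\mathbf 1$, and $m$ satisfies (4.2). The time bound follows from Propositions 5.3 and 3.4, with $\kappa=(d+1)\operatorname{vol}(A)\le(d+1)\rho$.

The total variation distance between $\operatorname{Po}(\mu)$ and $\operatorname{Po}(\mu^*)$ is at most $2^{-B}$. A $\operatorname{Po}(\mu)$ vector has the law of $U+W$ in §4, and
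$$\Pr(|W|>\nu)\le e^{(e-1)nM-3nM}\le2^{-B}.$$
Thus $|g(m)-g^*|\le2\cdot2^{-B}$. Since $(2\pi)^{d'/2}D(m)^{1/2}\ge1$, Corollary 4.3 gives $|\hat g-g(m)|\le2\cdot2^{-B}$. Therefore $|\hat g-g^*|\le2^{-B_0-b-3}$, and Lemma 6.1 shows that Step 8 is correct. ∎

From now on, suppose that $Z(\beta;p)>0$, and let $U$ have the conditional law $\Pr(U=u)=p^u/(u!\,Z(\beta;p))$ on $Au=\beta$.

**Corollary 6.4.** *The expectations and the covariance matrix of $U$ can be computed within $2^{-b}$ in time $\operatorname{poly}(\rho,L,b)$.*

*Proof.* We have $\mathbb E[U_j]=p_jZ(\beta-a_j;p)/Z(\beta;p)$. The second factorial moments are $p_ip_jZ(\beta-a_i-a_j;p)/Z(\beta;p)$. All these numbers are at most $N^2$, so we apply Theorem 6.3 with $b+O(\log(N+2))$ bits. ∎

These quantities give the gradient and the Hessian of the conditional log-likelihood with respect to $\log p$.

## 7. Exact inference for contingency tables

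We first treat tail probabilities and sampling for an arbitrary configuration.

**Theorem 7.1.**

1. *For $w\in\mathbb Z^n$ and $k\in\mathbb Z$, included in the input, $\Pr(w\cdot U\le k)$ can be computed within $2^{-b}$ in time $\operatorname{poly}(2^d\operatorname{vol}(A),\|w\|_\infty,L,b)$. If $w$ is a coordinate vector, the time is $\operatorname{poly}(\rho,L,b)$.*
2. *An exact sample of $U$ can be drawn from fair random bits in expected time $\operatorname{poly}(\rho,L)$.*

*Proof.* (1) Let $A'$ be $A$ with the row $w$ appended. Then $\Pr(w\cdot U=l)$ is the normalizing constant of $A'$ at $(\beta,l)$, divided by $Z(\beta;p)$. We have
$$\rho(A')\le\bigl(2(d+1)\|w\|_\infty+1\bigr)\,\#S_{\le d+1}.$$
So (2.1) and Theorem 6.3 give each point probability in the stated time. If $w$ is the $j$-th coordinate vector, the numerator is $p_j^l/l!$ times a normalizing constant with $a_j$ deleted, which gives the better bound. It remains to show that polynomially many point probabilities suffice.

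If $w$ is orthogonal to all circuits, then $w\cdot U$ is a known constant. Otherwise, choose positive integers $\mu_j$ within $1$ of $\mu_j^*$. Let $\sigma^2$ be the largest threshold such that $\{j:\mu_j\ge\sigma^2\}$ supports a circuit $c$ with $q=|w\cdot c|\ne0$. Linear algebra finds $\sigma$ and $c$, and $q\le\kappa\|w\|_\infty$. We regard $U$ as $\operatorname{Po}(\mu^*)$ conditioned on an event of probability at least $2^{-B_0}$. Let $B$ be a precision parameter.

Apply Fact 2.4 to $U-\mu^*+\mathbf 1$. Each circuit not orthogonal to $w$ involves an index with $\mu_j\le\sigma^2$. Hence
$$|w\cdot(U-\mu^*+\mathbf 1)|\le n\kappa\|w\|_\infty\max_{\mu_j\le\sigma^2}|U_j-\mu_j^*+1|.$$
By (2.3), $w\cdot U$ lies in a computable interval $I$ of length $\sigma\cdot\operatorname{poly}$, except with probability $2^{-B}$. If $\sigma$ is below a suitable polynomial bound, we sum over $I$.

Otherwise, consider the Fourier integral over $\zeta\in(\mathbb R/2\pi\mathbb Z)^d$ for $\mathbb E\,e^{\mathrm i\theta w\cdot U}$. Its phases $\phi_j=\zeta\cdot a_j+\theta w_j$ satisfy $c\cdot\phi=\pm q\theta$. So some $j$ in the support of $c$ has $\operatorname{dist}(\phi_j,2\pi\mathbb Z)\ge\operatorname{dist}(q\theta,2\pi\mathbb Z)/\kappa$. Since $\mu_j^*\ge\sigma^2/2$, we obtain
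$$\bigl|\mathbb E\,e^{\mathrm i\theta w\cdot U}\bigr|\le2^{B_0}\exp\Bigl(-\frac{\sigma^2\operatorname{dist}(q\theta,2\pi\mathbb Z)^2}{10\kappa^2}\Bigr).$$
Thus there is a positive integer $h\ge\sigma/\operatorname{poly}$ such that this is at most $2^{-B}$ whenever the distance is at least $\pi/h$.

Enlarge $I$ to $qhT$ consecutive integers starting at $l_0$, where $T$ is odd and polynomially bounded. For each $0\le s<q$, put
$$F(l)=\Pr(w\cdot U=l_0+s+ql),\qquad\hat F(\xi)=\sum_{0\le l<hT}F(l)e^{2\pi\mathrm il\xi/(hT)}.$$
Up to an error $2^{-B}$, $\hat F(\xi)$ is the average of $e^{-\mathrm i\theta(l_0+s)}\mathbb E\,e^{\mathrm i\theta w\cdot U}$ over the $q$ solutions of $q\theta\equiv2\pi\xi/(hT)\pmod{2\pi}$. Hence $|\hat F(\xi)|\le2^{1-B}$ for $T/2<|\xi|\le hT/2$. The other $T$ coefficients are obtained within $h2^{1-B}$ from
$$h\sum_{0\le l<T}F(hl)e^{2\pi\mathrm il\xi/T}=\sum_{0\le i<h}\hat F(\xi+iT).$$
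Fourier inversion now expresses any partial sum of $F$ by $T$ geometric series, with error at most $4hT2^{-B}$. The total error is $O(qhT2^{-B})$. Since $\log\sigma\le\operatorname{poly}(L)$, a polynomially bounded $B$ suffices.

(2) Generate the bits of a uniform $X\in[0,1]$ as needed. Find the least $k$ with $X\le\Pr(U_1\le k)$ by binary search, doubling the precision of each comparison until it is decided. The probability that any comparison needs more than $b$ bits is $O((N+1)2^{-b})$, so the expected time is polynomial. Put $U_1=k$, replace $\beta$ by $\beta-ka_1$, delete the first column, and repeat. Deletion does not increase $\rho$. ∎

**Corollary 7.2.** *For $r_1\times r_2$ contingency tables with arbitrary marginal sums and nonnegative rational cell parameters, put $r=\binom{r_1+r_2-2}{r_1-1}$. The logarithm of a nonzero normalizing constant, the expectations, the covariances and each value of the distribution function of a cell can be computed within $2^{-b}$ in time $\operatorname{poly}(r,L,b)$. An exact sample can be drawn in expected time $\operatorname{poly}(r,L)$.*

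*Proof.* We may assume $r_1\le r_2$. Here $\#S_l=\binom{l+r_1-1}{l}\binom{l+r_2-1}{l}$, so the Ehrhart series is ${}_2F_1(r_1,r_2;1;t)$. Euler's transformation gives $h_i=\binom{r_1-1}{i}\binom{r_2-1}{i}$. Hence $\delta=r_1-1$, and
$$\rho\le(r_1+1)\binom{2r_1-1}{r_1}\binom{r_1+r_2-1}{r_1}\le4(r_1+r_2)r^2.$$
Apply Theorem 6.3, Corollary 6.4 and Theorem 7.1. ∎

**Example 7.3** (hierarchical models). Suppose that we fix $k$ marginal tables of a multiway table, with $d$ marginal cells in total. Then $S_{\le\delta+1}$ is contained in $\{s\in\mathbb Z_{\ge0}^d:|s|\le kd\}$, so $\rho\le(e(k+1))^d$. For the model of no three-way interaction on $r_1\times r_2\times r_3$ tables, whose configuration is not normal in general, the time in Theorem 6.3 is
$$2^{O(r_1r_2+r_2r_3+r_3r_1)}\operatorname{poly}(L,b).$$

## Appendix A. Necessity of the holonomic rank

The exponential time hypothesis says that, for some $c'>0$, 3-SAT with $v$ variables cannot be solved in time $O(2^{c'v})$. The usual reduction from 3-SAT to exact cover by triples has a ground set linear in the number of clauses. By the sparsification lemma [IPZ], the hypothesis therefore gives $c_0>0$ such that exact cover by triples on $3M$ elements cannot be decided in time $O(2^{c_0M})$.

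**Theorem A.1.** *Under this hypothesis, there is $c>0$ such that, for every sufficiently large fixed $r_1$, no algorithm computes $\log Z$ within $2^{-b}$ for all tables with $r_1$ rows in time $O((L+b)^{cr_1})$. This holds even when all column sums are $1$. In particular, the time $r^{o(1)}\operatorname{poly}(L,b)$ is impossible.*

*Proof.* Put $k=r_1-2$. Divide the $3M$ elements into $k$ groups of sizes $w_i\le w=\lceil3M/k\rceil$. Assign the monomials $x_i,x_i^2,x_i^4,\dots$ to the elements of the $i$-th group. For each triple, multiply its three monomials and homogenize by $x_0$ to degree $E=3\cdot2^w$. Let $f$ be the sum of these products.

A representation of $2^{w_i}-1$ as a sum of powers of two has at least $w_i$ terms, with equality only for the binary expansion. Hence the number of exact covers is the coefficient in $f^M/M!$ of $\prod x_i^{2^{w_i}-1}$ times the appropriate power of $x_0$.

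Each monomial of $f$ involves at most four variables. By interpolation, it is a rational combination of at most $(E+1)^3$ $E$-th powers of linear forms. Write $f=\sum_jc_j\ell_j^E$ with $c_j\ne0$, and factor
$$\sum_{l\le M}\frac{(c_jt^E)^l}{l!}=\prod_{i=1}^{EM}(1+\zeta_{ji}t).$$
Then $f^M/M!$ is the part of degree $EM$ in $\prod_{j,i}(1+\zeta_{ji}\ell_j)$.

After homogenizing by one more variable, the number of covers is a coefficient of a product of $r_2\le\operatorname{poly}(M)2^{O(w)}$ linear forms in $r_1$ variables. Such a coefficient is $Z(\beta;p)$ for a table with column sums $1$ and a complex matrix $p$. Approximating the $\zeta_{ji}$ by Gaussian rationals with $\operatorname{poly}(r_2)$ bits changes it by less than $1/4$.

After clearing denominators, we must evaluate $Z(\beta;p'+\mathrm ip'')$ for integer matrices $p'$ and $p''$. The polynomial $Z(\beta;p'+sp''+s'\mathbf 1)$ has degree at most $r_2$ in $(s,s')$. We interpolate it on an integer grid where all cell parameters are positive. Its values there are integers with $\operatorname{poly}(r_2)$ bits, so $b=\operatorname{poly}(r_2)$ determines them.

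An algorithm as in the statement would thus decide exact cover in time $M^{O(r_1)}2^{O(cM+M/k)}$. This is a contradiction for small $c$ and large $r_1$. The last claim follows from $r\le r_2^{r_1-1}\le L^{r_1}$. ∎
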